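\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}^{n,k}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of the maximal estimate for $(n,k,t)$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2k>n$, Longhui Li recently proved a sharp Sobolev to $L^2$ bound for the
$k$-plane maximal operator with respect to a Frostman measure on $G(n,k)$, and
deduced that $(n,k,t)$-sets have positive Lebesgue measure when
$t>k(n-k-1)+1$. We give a short proof of this bound in its full range of
exponents. In graph coordinates, two Gaussian computations control the maximal
operator by a Riesz energy, and the two restrictions on the Sobolev exponent
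are the convergence conditions of one explicit integral. No harmonic analysis
on the sphere or the Grassmannian is needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{$(n,k)$-sets}
Let $1\leq k<n$, and let $G(n,k)$ be the space of $k$-dimensional subspaces of
$\R^n$. The distance between two subspaces is the operator norm of the
difference of their orthogonal projections. An $(n,k)$-set is a subset of
$\R^n$ containing a unit $k$-disk parallel to each $V\in G(n,k)$.

Such a set can be Lebesgue null when $k=1$, by Besicovitch's construction
\cite{Bes28}, and this is conjectured to be impossible when $k\geq2$. The
conjecture was proved by Marstrand \cite{Mar79} for $(n,k)=(3,2)$, by Falconer
\cite{Fal80} for $2k>n$, by Bourgain \cite{Bou91} for $2^{k-1}+k\geq n$, and by
R.~Oberlin \cite{ROb10} for $(1+\sqrt2)^{k-1}+k>n$.

\subsection{$(n,k,t)$-sets}
Following Li \cite{Li26}, we call $E\subset\R^n$ an $(n,k,t)$-set if the
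directions of the unit $k$-disks contained in $E$ form a subset of $G(n,k)$ of
Hausdorff dimension at least $t$.

For hyperplanes, positive measure for $t>1$ goes back to D.~M.~Oberlin
\cite{DOb06,DOb07}. For $2k>n$, Fraser, Harris and Kroon \cite{FHK22} obtained
it for $t>k(n-k-1)+n/2$. Li \cite{Li26} lowered this threshold to
$k(n-k-1)+1$ and constructed null sets at that value of $t$.

\subsection{Maximal Operators}
Li's result comes from a bound for
\begin{align*}
    \M(f)(V)=\sup_{x\in\R^n}\int_{x+V}|f|\,d\mathcal{H}^k,\qquad V\in G(n,k).
\end{align*}
A $t$-dimensional Frostman measure is a finite Borel measure $\mu$ with
$\mu(B(V,r))\lesssim r^t$ for all $V$ and all $r>0$. We use the notation
\begin{align*}
    \jb{x}=(1+|x|^2)^{1/2},\qquad
    \hat f(\zeta)=\int e^{-2\pi ix\cdot\zeta}f(x)\,dx,\qquad
    \|f\|_{H^{-s}}=\|\jb{\cdot}^{-s}\hat f\|_{L^2}.
\end{align*}
If a compactly supported $f\geq0$ is not integrable, its Sobolev norms are
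taken to be infinite. Integrals of nonmeasurable functions are upper integrals.

\subsection{$2k>n$}
The purpose of this note is to give a simpler proof of the main theorem of
\cite{Li26}.

\begin{thm}[{Li \cite[Theorem 1.1]{Li26}}]\label{main}
    Let $2k>n$ and $t>k(n-k-1)+1$, and put
    \begin{align*}
        s_0=\tfrac12\min\{t-k(n-k-1)-1,\;2k-n\}.
    \end{align*}
    If $\mu$ is a $t$-dimensional Frostman measure on $G(n,k)$ and $s<s_0$,
    then
    \begin{align}\label{main-estimate}
        \|\M(f)\|_{L^2(\mu)}\lesssim_{n,k,\mu,t,s}\|f\|_{H^{-s}(\R^n)}
    \end{align}
    for every Lebesgue measurable $f\geq0$ supported in $B(0,1)$.
\end{thm}

The two terms in the minimum agree at $t=(k-1)(n-k)+1$, so taking
$s=s_0-\epsilon$ gives exactly the two cases stated in \cite{Li26}. The value
$s_0$ cannot be increased \cite[Section 2.3]{Li26}. We also recover the
following consequences.

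\begin{corollary}[{Li \cite[Theorems 1.2 and 1.3]{Li26}}]\label{consequences}
    Let $2k>n$ and $t>k(n-k-1)+1$, and let $f$ be measurable and supported in
    $B(0,1)$.
    \begin{enumerate}
        \item[(i)] $\|\M(f)\|_{L^2(\mu)}\lesssim\|f\|_{L^2}$ for each
        $t$-dimensional Frostman measure $\mu$.
        \item[(ii)] With respect to Haar measure,
        $\|\M(f)\|_{L^2(G(n,k))}\lesssim\|f\|_{L^p}$ for each $p>n/k$.
        \item[(iii)] No $(n,k,t)$-set is Lebesgue null.
    \end{enumerate}
\end{corollary}

The only earlier proof of Theorem \ref{main} that we know is Li's. It thickens
the planes, selects translations measurably, and uses $TT^*$ to compare with
planes through the origin. The centered operator is then factored into a radial
integration and an average over great subspheres. The first factor needs a
dyadic Sobolev estimate. For the second, one intertwines the Laplacians of
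$S^{n-1}$ and $G(n,k)$, uses a smoothing theorem of order $(k-1)/2$, and
applies a trace inequality.

We replace this chain by two computations with Gaussians. Write $k$-planes as
graphs of matrices. Lemma \ref{maximal-to-energy} bounds the integral of
$\M(f)$ against a measure $\nu$ by an energy of $\nu$ with an explicit
convolution kernel. That kernel is infinite at every matrix of less than full
rank, so for $n-k\geq2$ it is not dominated by a Riesz kernel. The point of
Lemma \ref{energy-to-Riesz} is that, after multiplication by a Gaussian, the
domination does hold on the Fourier side.

Several ingredients are borrowed. Removing translations by passing to
$|\hat f|$ is the idea of Falconer's proof \cite{Fal80}; see also
\cite[Chapter 24]{Mat15} and \cite[Lemma 2.3]{Li26}. The closest precedent for
Lemma \ref{energy-to-Riesz} is D.~M.~Oberlin's \cite[Lemma 2.1]{DOb14}. He also
works in graph coordinates, takes a Fourier transform in the parameters of the
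planes, and estimates the weight produced by a cutoff. His result concerns
families of affine planes of dimension greater than $k(n-k-1)+(n-k)$. Our
estimate of the weight averages a negative power over a family of linear maps,
as in Kaufman's proof of the projection theorem \cite{Kau68}. The routine steps
at either end of the proof, approximation by lower semicontinuous functions and
the bound for a Riesz energy, are the same as in \cite{Li26}.

Beyond basic real and Fourier analysis, the proof of Theorem \ref{main} quotes
only the energy formula \cite[Theorem 3.10]{Mat15}: if $\nu$ is a finite,
compactly supported, positive Borel measure on $\R^d$ and $0<\alpha<d$, then
\begin{align}\label{energy-formula}
    I_\alpha(\nu):=\iint|x-y|^{-\alpha}\,d\nu(x)\,d\nu(y)
    =c_{d,\alpha}\int_{\R^d}|\zeta|^{\alpha-d}|\hat\nu(\zeta)|^2\,d\zeta,
    \qquad c_{d,\alpha}>0.
\end{align}

\subsection*{Organization}
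Section \ref{section-maximal} contains the proof of Theorem \ref{main}, and
Section \ref{section-sets} the proof of Corollary \ref{consequences}. We do not
revisit the sharpness examples of \cite{Li26}, or its separate results for
$2k\leq n$, which rest on Kakeya estimates.

\section{Maximal Operators, $2k>n$}\label{section-maximal}

Put $m=n-k$. Since $\|f\|_{H^{-s}}$ decreases with $s$, we may assume
$0\leq s<s_0$.

\subsection{Reduction to smooth functions and one chart}\label{reductions}
It is enough to prove \eqref{main-estimate} for nonnegative functions in
$C_c^\infty(B(0,3))$. Indeed, let $f$ be as in the theorem with
$\|f\|_{H^{-s}}<\infty$, and write $f=\sum_jc_j1_{E_j}$ pointwise, with $c_j>0$
and $E_j$ measurable. Given $\epsilon>0$, choose open sets $U_j$ with
$E_j\subset U_j\subset B(0,2)$ and $\sum_jc_j|U_j\setminus E_j|^{1/2}<\epsilon$.
Then $g=\sum_jc_j1_{U_j}$ is lower semicontinuous, $g\geq f$, and
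$\|g-f\|_{L^2}<\epsilon$. Its standard mollifications
$0\leq g_i\in C_c^\infty(B(0,3))$ therefore satisfy
\begin{align*}
    \|g_i\|_{H^{-s}}\leq\|f\|_{H^{-s}}+\epsilon,\qquad
    f\leq\liminf_{i\to\infty}g_i\quad\text{everywhere}.
\end{align*}
Fatou's lemma on each plane gives $\M(f)\leq\liminf_i\M(g_i)$. Fatou's lemma
for $\mu$, followed by $\epsilon\to0$, then transfers \eqref{main-estimate}
from the $g_i$ to $f$.

Next, give the matrix space $\R^{m\times k}$ the Euclidean norm of $\R^{km}$,
and set
\begin{align*}
    V_A=\{(y,Ay):y\in\R^k\},\qquad\Omega=\{A\in\R^{m\times k}:|A|\leq1\}.
\end{align*}
The map $A\mapsto V_A$ is a smooth chart, so it is Lipschitz on $\Omega$, and
finitely many rotations of $\{V_A:A\in\Omega\}$ cover $G(n,k)$. By rotation
invariance it is enough to treat this one set. We may thus regard $\mu$ as a
$t$-dimensional Frostman measure on $\Omega$, and the function to be estimated
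is
\begin{align}\label{graph}
    F(A):=\M(f)(V_A)
    =\sqrt{\det(I+A^TA)}\,\sup_{b\in\R^m}\int_{\R^k}f(y,Ay+b)\,dy.
\end{align}
By Fatou's lemma, \eqref{graph} shows that $\M(f)$ is lower semicontinuous
whenever $f\geq0$ is.

\subsection{Two Gaussian computations}
On any Euclidean space let $\Gamma(x)=e^{-\pi|x|^2}$, so that
$\hat\Gamma=\Gamma$. For a finite positive Borel measure $\nu$ on $\Omega$,
define
\begin{align*}
    \E_s(\nu)=\int_{\R^m}\jb{\eta}^{2s}
    \iint\Gamma\big((A-B)^T\eta\big)\,d\nu(A)\,d\nu(B)\,d\eta.
\end{align*}
The constants in the next two lemmas are independent of $\nu$ and $f$.

\begin{lem}\label{maximal-to-energy}
    If $s\geq0$ and $0\leq f\in C_c^\infty(B(0,3))$, then
    \begin{align*}
        \int F\,d\nu\lesssim\|f\|_{H^{-s}}\,\E_s(\nu)^{1/2}.
    \end{align*}
\end{lem}

\begin{proof}
    The integrand in \eqref{graph} is nonnegative and vanishes for $|y|\geq3$,
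    so inserting the factor $\Gamma(y)$ costs only a constant. By Fourier
    inversion,
    \begin{align*}
        \int_{\R^k}\Gamma(y)f(y,Ay+b)\,dy
        =\int_{\R^m}\int_{\R^k}e^{2\pi ib\cdot\eta}\hat f(\xi,\eta)\,
        \Gamma(\xi+A^T\eta)\,d\xi\,d\eta.
    \end{align*}
    Taking absolute values removes $b$:
    \begin{align*}
        F(A)\lesssim\iint|\hat f(\xi,\eta)|\,\Gamma(\xi+A^T\eta)\,d\xi\,d\eta,
        \qquad A\in\Omega.
    \end{align*}
    Integrate against $\nu$ and apply the Cauchy--Schwarz inequality in
    $(\xi,\eta)$ to get
    \begin{align}\label{CS}
        \Big(\int F\,d\nu\Big)^2\lesssim\|f\|_{H^{-s}}^2
        \iint\jb{(\xi,\eta)}^{2s}
        \Big(\int\Gamma(\xi+A^T\eta)\,d\nu(A)\Big)^2d\xi\,d\eta.
    \end{align}
    Expand the square as an integral over $A,B\in\Omega$, and replace $\xi$ by
    the variable $u=\xi+\frac12(A+B)^T\eta$. We have
    $\jb{(\xi,\eta)}\lesssim\jb{u}\jb{\eta}$ and, by the parallelogram law,
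    \begin{align*}
        \Gamma(\xi+A^T\eta)\,\Gamma(\xi+B^T\eta)
        =\Gamma(\sqrt2\,u)\,\Gamma\big((A-B)^T\eta/\sqrt2\big).
    \end{align*}
    Integrating in $u$ and rescaling $\eta$ by $\sqrt2$ bounds the integral on
    the right of \eqref{CS} by a constant times $\E_s(\nu)$.
\end{proof}

\begin{lem}\label{energy-to-Riesz}
    If $0\leq2s<k-m$ and $k(m-1)+1+2s<\alpha<km$, then
    \begin{align*}
        \E_s(\nu)\lesssim I_\alpha(\nu).
    \end{align*}
\end{lem}

\begin{proof}
    Put $\beta=km-\alpha$, so that $0<\beta<k-1-2s$. For $\eta\in\R^m$, let
    $T_\eta=(I+\eta\eta^T)^{1/2}$. This matrix stretches the direction of
    $\eta$ by $\jb{\eta}$ and fixes $\eta^\perp$. The map $Z\mapsto T_\eta Z$
    on $\R^{m\times k}$ acts on each of the $k$ columns separately, so it is
    symmetric with determinant $\jb{\eta}^k$. Hence the Gaussian
    \begin{align*}
        Z\mapsto\Gamma(Z)\,\Gamma(Z^T\eta)=\Gamma(T_\eta Z)
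    \end{align*}
    has Fourier transform $X\mapsto\jb{\eta}^{-k}\Gamma(T_\eta^{-1}X)$. Since
    $\Gamma(A-B)\geq e^{-4\pi}$ for $A,B\in\Omega$, we may insert this factor
    in the definition of $\E_s(\nu)$. Fourier inversion and Tonelli's theorem
    then give
    \begin{align*}
        \E_s(\nu)\lesssim\int_{\R^{m\times k}}w(X)|\hat\nu(X)|^2\,dX,\qquad
        w(X)=\int_{\R^m}\jb{\eta}^{2s-k}\,\Gamma(T_\eta^{-1}X)\,d\eta.
    \end{align*}
    By \eqref{energy-formula}, it remains to show that
    $w(X)\lesssim|X|^{-\beta}$ for $X\neq0$.

    Let $x\in\R^m$ be a longest column of $X$, so that $|x|\geq|X|/\sqrt k$
    and
    \begin{align*}
        \Gamma(T_\eta^{-1}X)\leq\Gamma(T_\eta^{-1}x)
        \lesssim|T_\eta^{-1}x|^{-\beta}.
    \end{align*}
    In orthonormal coordinates $\eta=(\eta_1,\eta')\in\R\times\R^{m-1}$ with
    first axis along $x$,
    \begin{align*}
        |T_\eta^{-1}x|^2=|x|^2-\frac{(x\cdot\eta)^2}{\jb{\eta}^2}
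        =|x|^2\,\frac{\jb{\eta'}^2}{\jb{\eta}^2}.
    \end{align*}
    The substitution $\eta_1=r\jb{\eta'}$, under which
    $\jb{\eta}=\jb{r}\jb{\eta'}$, now yields
    \begin{align*}
        |X|^{\beta}w(X)
        \lesssim\int_{\R^m}\jb{\eta}^{2s-k+\beta}\jb{\eta'}^{-\beta}\,d\eta
        =\int_\R\jb{r}^{2s-k+\beta}\,dr
        \int_{\R^{m-1}}\jb{\eta'}^{2s-k+1}\,d\eta'.
    \end{align*}
    The first factor is finite because $\beta<k-1-2s$. The second is finite
    because $2s<k-m$, and is absent when $m=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $0\leq f\in C_c^\infty(B(0,3))$. The condition $s<s_0$ says that $2s<k-m$
and $k(m-1)+1+2s<t$. Since $k-m\leq k-1$, we can choose $\alpha$ with
\begin{align*}
    k(m-1)+1+2s<\alpha<\min\{t,km\}.
\end{align*}
The function $F$ is bounded and Borel, so $d\nu=F\,d\mu$ is a finite positive
measure on $\Omega$. The Frostman condition gives
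\begin{align*}
    \sup_{A\in\Omega}\int|A-B|^{-\alpha}\,d\mu(B)
    \lesssim\sum_{j\geq-1}2^{j(\alpha-t)}<\infty.
\end{align*}
Together with $2F(A)F(B)\leq F(A)^2+F(B)^2$, this shows that
$I_\alpha(\nu)\lesssim\|F\|_{L^2(\mu)}^2$. By Lemmas \ref{maximal-to-energy}
and \ref{energy-to-Riesz},
\begin{align*}
    \|F\|_{L^2(\mu)}^2=\int F\,d\nu
    \lesssim\|f\|_{H^{-s}}\,I_\alpha(\nu)^{1/2}
    \lesssim\|f\|_{H^{-s}}\|F\|_{L^2(\mu)}.
\end{align*}
As $\|F\|_{L^2(\mu)}$ is finite, \eqref{main-estimate} follows. \qed

\section{$(n,k,t)$-sets}\label{section-sets}

It remains to deduce Corollary \ref{consequences}.

\subsection{$L^p$-estimates}
Part (i) is Theorem \ref{main} for $|f|$ with $s=0$. For (ii), Haar measure is
a $km$-dimensional Frostman measure, and for $t=km$ we have $s_0=k-n/2$. If
$n/k<p\leq2$, choose $s$ with $n(1/p-1/2)<s<k-n/2$. The inequalities of
H\"older and Hausdorff--Young give
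$\|g\|_{H^{-s}}\lesssim\|\hat g\|_{L^{p'}}\leq\|g\|_{L^p}$ for $g=|f|$, and
Theorem \ref{main} applies. The case $p>2$ follows from the case $p=2$ because
$f$ has bounded support.

\subsection{Positive measure}
Suppose that some $(n,k,t)$-set is null, and fix $t'$ with $k(m-1)+1<t'<t$.
Hausdorff dimension is countably stable, so the disks of this set that lie in
some fixed large ball already have a set of directions of dimension greater
than $t'$. After a dilation we obtain a null set $E\subset B(0,1/2)$ and a
number $c>0$ such that $\{V:\M(1_E)(V)>c\}$ has dimension greater than $t'$.

Choose open sets $U_j$ with $E\subset U_j\subset B(0,3/4)$ and $|U_j|\to0$.
Each $\M(1_{U_j})$ is lower semicontinuous by Section \ref{reductions}, so
\begin{align*}
    \mathcal{W}=\bigcap_j\{V\in G(n,k):\M(1_{U_j})(V)>c\}
\end{align*}
is a Borel set of dimension greater than $t'$. Frostman's lemma
\cite[Theorem 2.7]{Mat15} says that a Borel subset of Euclidean space with
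positive $\mathcal{H}^{t'}$ measure supports a nonzero $t'$-dimensional
Frostman measure. Identifying subspaces with their projection matrices, we get
such a measure $\mu$ on $\mathcal{W}$. Part (i), with $t'$ in place of $t$,
gives
\begin{align*}
    0<c^2\mu(\mathcal{W})\leq\|\M(1_{U_j})\|_{L^2(\mu)}^2\lesssim|U_j|\to0.
\end{align*}
This contradiction proves (iii).

\end{document}
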